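# Hyperbolic components containing polynomials: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperbolic component of a rational map $f$ of degree $d$ contains a polynomial if and only if $f$ has a completely invariant attracting basin which is simply connected or contains at least $d$ critical points. This answers the question in the title of Przytycki's paper of 1994.

The criterion follows from a theorem on an arbitrary immediate basin of an attracting fixed point, with no assumption of hyperbolicity or complete invariance. We also determine when a map with a completely invariant attracting basin, or a geometrically finite map with a completely invariant parabolic basin, is conjugate on its Julia set to a polynomial.

## Introduction.

Let $H^d$ be the space of hyperbolic rational maps of degree $d\ge2$, and let $H(f)$ be the connected component of $f$ in it. An *attracting basin* will mean the immediate basin of an attracting or superattracting fixed point. Critical points are counted with multiplicity.

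**Theorem A.** *Let $f\in H^d$. Then $H(f)$ contains a polynomial if and only if $f$ has a completely invariant attracting basin which is simply connected or contains at least $d$ critical points.*

Przytycki [P, Theorem A] proved that $H(f)$ contains a polynomial if at most one critical value lies outside an attracting basin. He credits an independent proof to Makienko [M]. He also constructed *exotic* basins, which are completely invariant, are not simply connected, and contain any prescribed number $k$ of critical points, $2\le k\le 2d-2$. He showed that for $k<d$ such a basin excludes polynomials from $H(f)$. The "only if" part of Theorem A is essentially this observation.

These results leave open the basins with $k\ge d$ and with two or more critical values outside. There can be as many as $d-2$ such values. Theorem A says that there is no further obstruction in this range. The later work known to us concerns other aspects of the problem. Barański studied the connectedness of basins [B1] and cubic exotic basins [B2]. Kameyama [K] proved that the hyperbolic maps with Cantor Julia set form a connected set.

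Now let $f$ be any rational map of degree $d\geq 2$, let $B$ be an attracting basin, and put $\mathcal B=\bigcup_{n\ge0}f^{-n}(B)$. A *deformation of $f$ in $B$* is a path of rational maps $f_t$, $0\le t\le1$, together with a path of quasiconformal homeomorphisms $\phi_t$ of $\hat{\mathbb C}$, such that $f_0=f$, $\phi_0=\mathrm{id}$, and:

* $\phi_t\circ f=f_t\circ\phi_t$ outside a fixed compact subset of $B$;
* $\bar\partial\phi_t=0$ almost everywhere outside $\mathcal B$;
* $\phi_t(B)$ is an attracting basin of $f_t$.

**Theorem B.** *Suppose that $f:B\to B$ has degree $e$ and $k$ critical points. The following are equivalent.*

1. *$B$ is simply connected, or $k\ge e$.*
2. *There is a deformation of $f$ in $B$ such that $f_1$ has local degree $e$ at the attracting fixed point in $\phi_1(B)$.*

If $B$ is completely invariant, then $e=d$, and $f_1$ is a polynomial up to a Möbius change of coordinate.

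**Corollary C.** *Let $f$ be a rational map of degree $d\geq2$ with a completely invariant Fatou component $B$. Suppose that $B$ is attracting, or that $B$ is parabolic and $f$ is geometrically finite. Then $f|_{J(f)}$ is topologically conjugate to a polynomial on its Julia set if and only if $B$ is simply connected or contains at least $d$ critical points.*

This extends [P, Corollary B and Theorem C], where all the critical points lie in $B$.

The proof begins as in [P] and [M], by gathering the critical values in a small disc $D$ around the fixed point. The difficulty is that the preimage of $D$ in $B$ may then be disconnected. If $k\ge e$, some critical value is not needed to hold any component of this preimage together. We send it along a loop in $B$ so that it joins two components. On the level of coverings this is a classical Hurwitz move. Dynamically, however, the loop might exist only because of the critical value that is to be moved. The new step, in Section 2, is to choose the critical value and its route so that this does not happen.

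## Section 1. Three types of perturbation.

Let $p$ be the attracting fixed point in $B$. We put $\infty$ in the Julia set, so that $B\subset\mathbb C$.

Deformations can be concatenated. They preserve the local degrees outside $B$, and hence the numbers $e$ and $k$. The map $\phi_t$ sends $\mathcal B$ to the full basin, so it sends $J(f)=\partial\mathcal B$ to $J(f_t)$. On the basins of all other attracting cycles it is a conformal conjugacy. Thus if $f\in H^d$, every critical point of $f_t$ is attracted to an attracting cycle, and $f_t\in H(f)$.

All our deformations come from the following standard form of quasiconformal surgery.

**Lemma 1.1.** *Let $F_t$ be a path of quasiregular maps of $\hat{\mathbb C}$ with uniformly bounded dilatation and $F_0=f$. Assume that:*

* *$F_t(B)\subset B$, and $F_t=f$ outside a fixed compact set $L\subset B$;*
* *$DF_t(z)$ is continuous in $(t,z)$ for $z\in B$ outside a fixed finite union of smooth curves;*
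* *there is a domain $A\Subset B$ such that each $F_t$ is holomorphic on $A$, $F_t(\bar A)\subset A$, and each $F_t$-orbit in $B$ enters $A$.*

*Then there is a deformation of $f$ in $B$ with $f_t=\phi_t\circ F_t\circ\phi_t^{-1}$.*

**Proof.** By compactness there is $m$ with $F_t^m(L)\subset A$ for all $t$. So every orbit visits $L\setminus A$ at most $m$ times. For $z\in\mathcal B$, let $\mu_t(z)$ be the Beltrami coefficient of $F_t^n$ at $z$, for any $n$ with $F_t^n(z)\in A$. Put $\mu_t=0$ elsewhere. Then $\mu_t$ is $F_t$-invariant and $\sup_t\|\mu_t\|_\infty<1$.

Fix $s$. Almost every $F_s$-orbit avoids the exceptional curves and the zeros of the Jacobian. Hence $\mu_t\to\mu_s$ almost everywhere as $t\to s$. The normalized solutions $\phi_t$ of the Beltrami equation therefore depend continuously on $t$ [AB], and $f_t=\phi_t F_t\phi_t^{-1}$ is a path of rational maps.

The map $f_t$ sends $\phi_t(A)$ into a compact subset of itself. So it has an attracting fixed point there, which attracts all of $\phi_t(B)$. The boundary of $\phi_t(B)$ is forward invariant, so $\phi_t(B)$ is the immediate basin. ♣

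**From here until the end of Section 2, all preimages, critical points and critical values are those of maps $B\to B$.**

### 1. A small perturbation.

**Lemma 1.2.** *After a deformation, the critical points are simple, and their images are distinct from one another and from $p$.*

**Proof.** Take a small round disc around $p$, and let $A$ be the component containing $p$ of its $n$-th preimage. For large $n$ it contains all the critical points, and $f(\bar A)\subset A$. Let $\chi$ be a smooth function equal to $1$ near $\bar A$, with compact support in $f^{-1}(A)$. If $u$ is a small polynomial with $u(p)=0$, then Lemma 1.1 applies to $F_t=f+t\chi u$, and no critical points appear outside $A$.

Take $u=a(z-p)+u_1$. For generic small $a$, the critical points of $f+a(z-p)$ in $A$ are simple and different from $p$. Choose a much smaller $u_1$, with $u_1(p)=0$ and with zero derivative at these points, so as to separate their images from one another and from $p$. ♣

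### 2. Deforming a Blaschke product.

This is the "Blaschke type perturbation" of [P].

**Lemma 1.3.** *Let $D\Subset B$ be a Jordan domain with $p\in D$ and $f(\bar D)\subset D$. If $D'=f^{-1}(D)$ is connected and simply connected, then assertion 2 of Theorem B holds.*

**Proof.** Shrinking $D$ slightly along the level curves of its Riemann map, we may assume that $D$ and $D'$ are bounded by analytic Jordan curves. Let $\psi:D\to\mathbb D$ and $\psi_1:D'\to\mathbb D$ be Riemann maps sending $p$ to $0$. Then $b_0=\psi f\psi_1^{-1}$ is a Blaschke product of degree $e$ fixing $0$. Multiplying its zeros by $1-t$ gives Blaschke products $b_t$, with $b_1(z)=\lambda z^e$.

There is a smooth path of circle diffeomorphisms $h_t$ with $h_0=\mathrm{id}$ and $b_t\circ h_t=b_0$. By interpolating arguments, extend it to a path of diffeomorphisms of $\bar{\mathbb D}$ that starts at the identity and is the identity on $\psi_1(\bar D)$. Put $F_t=\psi^{-1}b_th_t\psi_1$ on $D'$, and $F_t=f$ elsewhere. Lemma 1.1 applies with $A=D$, and $F_1$ has local degree $e$ at $p$. ♣

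### 3. Pushing a critical value.

Assume that $f$ satisfies the conclusion of Lemma 1.2. In a linearizing coordinate at $p$, fix an open round disc $\Delta$ and a closed round disc $E\subset\Delta$, both centred at $p$. Choose them so that $f(\bar\Delta)\subset\operatorname{int}E$, the map $f$ is injective on $\bar\Delta$, and $\bar\Delta$ contains no critical value.

Let $\mathcal F$ be the set of maps $F=T_1\circ f:B\to B$, where $T_t$ is a piecewise smooth path of diffeomorphisms of $B$ such that:

* $T_0=\mathrm{id}$, and all $T_t$ are the identity on $E$ and outside a fixed compact set;
* for every $t$, all orbits of $T_t\circ f$ converge to $p$.

Each $F\in\mathcal F$ is a branched covering of degree $e$ which equals $f$ on $\Delta$. It has $k$ simple critical points, whose images are distinct and lie outside $E$. Extend $F$ by $f$ outside $B$. By Lemma 1.1, with $A=\Delta$, this extension is quasiconformally conjugate to the endpoint of a deformation of $f$.

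For a domain $A$ with $p\in A\Subset B$, let $A_n$ be the component of $F^{-n}(A)$ containing $p$. Thus $(A_n)_m=A_{n+m}$. A domain $\Omega$ is *absorbing* if $E\subset\Omega\Subset B$ and $F(\bar\Omega)\subset\Omega$. In that case $\overline{\Omega_n}\subset\Omega_{n+1}$ and $\bigcup_n\Omega_n=B$.

**Lemma 1.4.** *Let $F\in\mathcal F$, let $\Omega$ be absorbing, and let $\gamma\subset B\setminus\Omega$ be compact with $F(\gamma)\subset\Omega$. Let $S_t$ be a smooth isotopy starting at the identity and supported in a sufficiently small neighbourhood $U$ of $\gamma$. Then $S_1\circ F\in\mathcal F$, and $S_1\circ F=F$ on $\Omega$.*

**Proof.** The sets $E$ and $F(\bar\Omega\cup\gamma)$ are compact subsets of $\Omega$. So for small $U$ we have $U\cap E=\emptyset$ and $F(\Omega\cup U)\subset\Omega\setminus U$. Hence $S_tF=F$ on the forward invariant set $\Omega\cup U$. Every $S_tF$-orbit enters this set, since it is an $F$-orbit for as long as it stays outside. Therefore it converges to $p$. ♣

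The next lemma is a version of the Main Lemma of [P] and of Makienko's proposition described in [P, Remark 1.3].

**Lemma 1.5.** *Some $F\in\mathcal F$ has all its critical values in $\Delta$.*

**Proof.** Let $v\in\Delta_{n+1}\setminus\Delta_n$ be a critical value. Join it to $\partial\Delta_n$ by a path $\gamma$ in $\Delta_{n+1}\setminus\Delta_n$ avoiding the other critical values. By Lemma 1.4 we can push $v$ into $\Delta_n$, by an isotopy that fixes the other critical values and, if $n\geq1$, is the identity on $\Delta_{n-1}$. This does not change $\Delta_1,\dots,\Delta_n$. After finitely many repetitions $v\in\Delta$. Treat the remaining critical values in turn. ♣

## Section 2. Connecting the preimage of a disc.

**Main Lemma.** *If $k\ge e$, there are $F\in\mathcal F$ and a Jordan domain $D$ with $E\subset D\subset\Delta$ such that $F^{-1}(D)$ is connected and simply connected.*

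All arcs below are simple and piecewise smooth. A domain $\Omega$ is *regular* if $E\subset\Omega\Subset B$ and $\partial\Omega$ is a finite union of disjoint piecewise smooth Jordan curves containing no critical value.

The components of the complement of a domain in $\hat{\mathbb C}$ are its *faces*. The faces of a regular domain, and those of the components of its preimage, are closed discs.

A *small disc* is a regular Jordan domain $D\subset\Delta$. It is absorbing, and $\Delta\subset D_1$.

Let $\rho$ be an arc in a regular domain $\Omega$, from a critical value $v$ to $\partial\Omega$, which avoids $E$ and the other critical values. A *finger* along $\rho$ is a thin closed neighbourhood $R$ of $\rho$ in $\bar\Omega$ which also avoids them. We take $R$ to be a disc meeting $\partial\Omega$ in an arc, so that $\Omega\setminus R$ is regular.

**Lemma 2.1.** *Let $D$ be a small disc, let $C$ be a component of $F^{-1}(D)$ with at least two boundary curves, and let $w\in\partial C$. Then there are a critical point $c\in C$ and a finger $R$ along an arc $\rho$ from $F(c)$ to $F(w)$ such that:*

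* *one of the two lifts of $\rho$ from $c$ ends at $w$;*
* *$C\setminus F^{-1}(R)$ is connected and has one boundary curve fewer than $C$;*
* *$F^{-1}(D\setminus R)$ has as many components as $F^{-1}(D)$.*

**Proof.** Join the critical values in $D$ to $\partial D$ by disjoint arcs avoiding $E$. The complement of these arcs in $D$ is simply connected, so its preimage in $C$ is a union of discs. Hence the graph formed by $\partial C$ and the lifts of the arcs in $\bar C$ is connected.

A lift containing no critical point has a free end. So for some critical point $c\in C$, the two lifts from $c$ join the boundary curve containing $w$ to a different boundary curve. Discard the other arcs. Let the end of this arc spiral along $\partial D$ until the appropriate lift ends at $w$. This gives $\rho$.

The set $F^{-1}(R)$ consists of a band through $c$, joining two different boundary curves of $C$, and of copies of $R$ attached to the boundary along one arc each. The assertions follow. ♣

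We now prove the Main Lemma. By Lemma 1.5 there are pairs $(F,D)$ in which $F\in\mathcal F$ and $D$ is a small disc containing all the critical values of $F$. Choose such a pair for which the number $\nu$ of components of $F^{-1}(D)$ is least. If $\nu=1$, repeated use of Lemma 2.1 gives the Main Lemma. **We assume that $\nu\ge2$ and derive a contradiction.**

### Step 1. Choosing a component.

Let $r(C)$ be the number of boundary curves of a component $C$ of $F^{-1}(D)$. The Riemann–Hurwitz formula gives $\sum_C(2-r(C))=e-k$, that is,
$$\sum_C\,(r(C)-1)=\nu+k-e\ge2. \tag{1}$$
So we can fix a component $C$ of one of the following two kinds.

**Case I.** $C=D_1$ and $r(C)\ge3$.

**Case II.** $p\notin C$ and $r(C)\ge2$.

Put $\Pi=F^{-1}(p)$ and $\Pi_0=\Pi\cap C$. Fix $q_0\in\Pi_0$, with $q_0=p$ in Case I. Let $A\Subset B$ be a domain containing $p$. Every component of $F^{-1}(A)$ meets $\Pi$. Write $A^*$ for the component containing $q_0$, so that $A^*=A_1$ in Case I. We say that

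* $A$ is *tame* if $A^*\cap\Pi\subset\Pi_0$;
* $A$ *reaches* a set $W$ if $A^*\cap\Pi\cap W\neq\emptyset$.

Tameness passes to subdomains. The disc $D$ is tame. Since $\Pi\ne\Pi_0$ and the $D_n$ exhaust $B$, there is a largest $N\ge0$ for which $D_N$ is tame.

Let $Z$ be the set of critical values of $F^{N+2}$. It consists of the critical values of $F$ and finitely many points of $E\setminus\{p\}$.

**Lemma 2.2.** *Let $Y\supset D$ be a regular absorbing domain, let $W$ be a face of $Y^*$, and let $1\le n\le N+1$. Suppose that $Y_{n-1}$ is tame and that $Y_n$ reaches $W$.*

*(I) In Case I, let $Y',Y''\subset Y$ be domains containing an absorbing domain $X$ with $X_1\supset Y\cup\Pi_0$. Suppose that $\pi_1(Y\setminus Z,p)$ is generated by loops each lying in $Y'$ or in $Y''$. Then $Y'_n$ or $Y''_n$ reaches $W$.*

*(II) In Case II, let $R$ be a finger in $Y$ starting from $F(c)$, where $c\in C$ is a critical point. Then $(Y\setminus R)_n$ reaches $W$.*

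**Proof.** (I) For $j<n$, the degree of $F:Y_{j+1}\to Y_j$ is at most $\#\Pi_0$, by tameness. The degree of $F:X_{j+1}\to X_j$ is at least $\#\Pi_0$. As $X_n\subset Y_n$ and $p\notin Z$, it follows that
$$Y_n\cap F^{-n}(p)\subset X_n. \tag{2}$$

Take a path in $Y_{n+1}$ from $p$ to a point $q\in\Pi\cap W$, whose image under $F^{n+1}$ avoids $Z$. This image is a loop at $p$. By lifting a homotopy, we may assume that the path is a concatenation $\ell_1\cdots\ell_m$ in which each $F^{n+1}(\ell_j)$ is a loop at $p$ lying in $Y'$ or in $Y''$. By (2), the ends of $F(\ell_j)$ lie in $X_n$. So $F(\ell_j)$ lies in $Y'_n$ or in $Y''_n$.

If $X_n$ reaches $W$, we are done. Suppose it does not, so that $q\notin X_{n+1}$. Since $X_{n+1}\supset Y_1$, every other component of $F^{-1}(X_n)$ lies in a single face of $Y_1$. Let $\ell_j$ be the first path that ends in such a component $V$ with $V\subset W$.

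The path $\ell_j$ starts either in $X_{n+1}$ or in a face of $Y_1$ different from $W$. In both cases it meets $X_{n+1}$. Thus $X_{n+1}\cup\ell_j\cup V$ is a connected subset of $F^{-1}(Y'_n)$ or of $F^{-1}(Y''_n)$. Since $V$ contains a point of $\Pi\cap W$, the assertion follows.

(II) The domain $Y$ is tame and $p\notin\Pi_0$, so $Y^*\ne Y_1$. As $c\in Y^*$, we have $c\notin Y_1$. Also $F(Z)\subset E$, and $E\cap R=\emptyset$. Hence $F^n:Y_n\to Y$ is unbranched over $R$.

The preimage of $R$ in $\overline{Y_n}$ therefore consists of disjoint copies of $R$, each attached to $\partial Y_n$ along one arc. They contain neither $p$ nor a critical value of $F$, because $F^n$ maps those points into $E$. Removing them leaves the connected set $(Y\setminus R)_n$. Every loop at $p$ in $Y_n$ can be pushed off them without crossing a critical value of $F$. So $(Y_n)^*$ and $((Y\setminus R)_n)^*$ contain the same points of $\Pi$. ♣

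### Step 2. Setting a critical value aside.

Let $c\in C$ be a critical point, let $v=F(c)$, and let $0\le n\le N$. We say that a pair of domains $(\Omega,\Omega^+)$ is *in position $n$* for $c$ if the following hold.

**(P1)** $\Omega$ is regular and absorbing, and contains all the critical values except $v$. Moreover $v\notin\bar\Omega$ and $\Pi_0\subset\Omega^*$.

**(P2)** $\Omega\cup D\subset\Omega^+\subset\Omega_1$, and $\Omega^+_n$ is tame.

**(P3)** $\Omega_{n+1}$ reaches the face of $\Omega^*$ that contains $c$.

**Lemma 2.3.** *There are a critical point $c\in C$ and a small disc $\Omega\subset D$ such that $(\Omega,D)$ is in position $N$ for $c$, and $F^{-1}(\Omega)$ has $\nu$ components.*

**Proof.** Since $D_{N+1}$ is not tame, it reaches some face $W$ of $C=D^*$. Apply Lemma 2.1 to a point $w_1\in\partial W$, obtaining $c_1$ and $R_1$. In Case II put $i=1$. Then $(D\setminus R_i)_{N+1}$ reaches $W$ by Lemma 2.2(II).

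In Case I, the domain $(D\setminus R_1)_1$ still has at least two boundary curves. Apply Lemma 2.1 to the disc $D\setminus R_1$ and a point $w_2\in\partial W$ with $F(w_2)\notin R_1$. We obtain $c_2$ and a finger $R_2$, which we may take disjoint from $R_1$. Put
$$Y=D,\qquad Y'=D\setminus R_1,\qquad Y''=D\setminus R_2,\qquad X=D\setminus(R_1\cup R_2).$$
Then $X_1\supset D\cup\Pi_0$, and the hypothesis on loops holds by van Kampen's theorem. By Lemma 2.2(I), there is $i\in\{1,2\}$ such that $(D\setminus R_i)_{N+1}$ reaches $W$.

In both cases put $c=c_i$ and $\Omega=D\setminus R_i$. Conditions (P1) and (P2), and the number of components, follow from Lemma 2.1; for $i=2$ use $X\subset\Omega\subset D$. The lifted arc from $c$ to $w_i$ is disjoint from $\Omega^*$. So the face of $\Omega^*$ containing $c$ contains $W$, which gives (P3). ♣

### Step 3. Finding the route.

A *linking arc* for $\Omega$ is an arc in $\Omega_1$ from $v$ to $\partial\Omega$, otherwise disjoint from $\bar\Omega$, whose two lifts from $c$ end on the boundaries of different components of $F^{-1}(\Omega)$.

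**Lemma 2.4.** *Let $(\Omega,\Omega^+)$ be in position $n$ for $c$. Then either $\Omega$ has a linking arc, or $n\ge1$ and there is a finger $R$ in $\Omega_1$, starting from $v$ and disjoint from $\bar\Omega$, such that $(\Omega_1\setminus R,\Omega_1)$ is in position $n-1$ for $c$.*

**Proof.** Take an arc $\gamma\subset\Omega^+$ from $v$ to $\partial\Omega$, otherwise disjoint from $\bar\Omega$. Its two lifts from $c$ lie in $(\Omega^+)^*$. Since $\Omega^+$ is tame and $\Pi_0\subset\Omega^*$, the only component of $F^{-1}(\Omega)$ in $(\Omega^+)^*$ is $\Omega^*$. So these lifts form a cross-cut of the face $Q$ of $\Omega^*$ containing $c$.

Let $G\Subset\Omega_1$ be a thin regular neighbourhood of $\bar\Omega\cup\gamma$. Let $P$ be the face of $G$ next to $\gamma$. Then $G^*$ is a thin neighbourhood of the union of $\overline{\Omega^*}$ and the lifts of $\gamma$ attached to it. It has two faces $Q'$ and $Q''$ inside $Q$, one on each side of the cross-cut. Both $\partial Q'$ and $\partial Q''$ cover $\partial P$.

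By (P3) there is a point $q\in\Pi\cap Q\cap(\Omega_{n+1})^*$. It does not belong to $G^*$. We choose the notation so that $q\in Q'$.

**Observation.** For every $w\in\partial Q'$ there is an arc $\alpha$ in $G$ from $v$ to $F(w)\in\partial P$, meeting $\bar\Omega\cup\gamma$ only at $v$, whose lifts from $c$ end at $w$ and on $\partial Q''$ respectively.

Indeed, take any arc from $v$ across the open annulus between $\bar\Omega\cup\gamma$ and $\partial P$. Its lifts leave $c$ on opposite sides of the cross-cut, so they end on $\partial Q'$ and $\partial Q''$. Now let its end spiral along $\partial P$ until the first lift ends at $w$.

The set $\Sigma=P\cap\overline{\Omega_1}$ is a closed disc with holes, and it contains no critical value. Let $\Sigma'$ be the component of $F^{-1}(\Sigma)$ containing $\partial Q'$. Then $F:\Sigma'\to\Sigma$ is an unbranched covering, and $\Sigma'$ is obtained from $Q'$ by removing finitely many open discs. There are two possibilities.

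**(a)** *Some boundary curve of $\Sigma'$ other than $\partial Q'$ covers $\partial P$.*

Fix $x\in\partial P$. The group $\pi_1(\Sigma,x)$ acts transitively on the fibre over $x$ in $\Sigma'$. It is generated by simple loops meeting $\partial\Sigma$ only at $x$. So one of these loops has a lift going from a point $w\in\partial Q'$ to another boundary curve. Move the final end of this loop slightly along $\partial P$, to obtain an arc $\lambda$ from $x$ to $x'\ne x$.

Take $\alpha$ from the Observation. It does not disconnect the annulus between $\partial P$ and $\bar\Omega$. So there is an arc $\beta$ in this annulus, from $x'$ to $\partial\Omega$, which is disjoint from $\alpha$.

Consider the two lifts of the arc $\alpha\lambda\beta$ from $c$. The first passes through $w$ and ends in a component of $F^{-1}(G)$ contained in $Q'$. The second reaches $\partial Q''$ and stays in $Q''$ while covering $\lambda$. It therefore ends in $G^*$ or in a component of $F^{-1}(G)$ contained in $Q''$. The two final components are different, and $\bar\Omega\subset G$. Hence $\alpha\lambda\beta$ is a linking arc.

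**(b)** *The only boundary curve of $\Sigma'$ covering $\partial P$ is $\partial Q'$.*

Since $F(q)=p\notin\Sigma$, the point $q$ lies in one of the removed discs. Let $W$ be the closure of this disc. Then $F(\partial W)\subset\partial\Omega_1$. The interior of $\Sigma'$ lies in $(\Omega_1)^*$, so $W$ is a face of $(\Omega_1)^*$. As $q\in(\Omega_{n+1})^*$, we conclude that $n\ge1$ and that $\Omega_{n+1}$ reaches $W$.

Take an arc $\sigma$ across the interior of $\Sigma$, from $\partial P$ to $F(\partial W)$. It has a lift ending on $\partial W$. By (b), this lift starts at a point $w\in\partial Q'$. Take $\alpha$ from the Observation and put $\rho=\alpha\sigma$. Thus $\rho$ has a lift joining $c$ to $W$.

Let $R$ be a finger in $\Omega_1$ along $\rho$, disjoint from $\bar\Omega$ and meeting $\gamma$ only in a short initial arc. Put $\tilde\Omega=\Omega_1\setminus R$.

We apply Lemma 2.2 to $Y=\Omega_1$. This is allowed because $Y_{n-1}=\Omega_n\subset\Omega_n^+$ is tame. In Case II it shows directly that $\tilde\Omega_n$ reaches $W$. In Case I take
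$$X=\Omega,\qquad Y'=\tilde\Omega,\qquad Y''=\Omega^+.$$
The group $\pi_1(\Omega_1\setminus Z,p)$ is generated by the loops in $\tilde\Omega$ and one further loop. That loop runs through $\Omega$ and along $\gamma$, turns once around $v$, and returns. It lies in $\Omega^+$, so Lemma 2.2(I) applies. The tame domain $\Omega_n^+$ cannot reach $W$, since $W\cap\Pi_0=\emptyset$. So again $\tilde\Omega_n$ reaches $W$.

Both $W$ and the lift of $\rho$ joining $c$ to $W$ are disjoint from $\tilde\Omega^*$. Hence $W$ lies in the face of $\tilde\Omega^*$ containing $c$. This is (P3) for position $n-1$. Conditions (P1) and (P2) follow from $\bar\Omega\subset\tilde\Omega\subset\Omega_1$ and the tameness of $\Omega_n$. ♣

### Step 4. Pushing along the route.

So far the map $F$ has not been changed. Start from Lemma 2.3 and apply Lemma 2.4 at most $N+1$ times. We obtain regular absorbing domains
$$\Omega^{(0)}\Subset\Omega^{(1)}\Subset\dots\Subset\Omega^{(m)},\qquad F(\Omega^{(j+1)})\subset\Omega^{(j)},$$
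with the following properties:

* $\Omega^{(0)}$ is a small disc containing all the critical values except $v$;
* $F^{-1}(\Omega^{(0)})$ has $\nu$ components;
* $\Omega^{(m)}$ has a linking arc $\gamma$.

We may take $\gamma$ smooth and transverse to $\partial\Omega^{(m)}$.

Suppose that $m\ge1$. Prolong $\gamma$ inside $\Omega^{(m)}$ to a smooth arc $\Gamma$ which first meets $\overline{\Omega^{(m-1)}}$ at its endpoint. The two lifts of $\Gamma$ from $c$ end in different components of $F^{-1}(\Omega^{(m)})$. Hence they end on the boundaries of different components of $F^{-1}(\Omega^{(m-1)})$.

Take a vector field tangent to $\Gamma$, supported close to $\gamma$ and away from $\overline{\Omega^{(m-1)}}$. Its flow gives a diffeomorphism $S$ that maps $\Gamma$ onto a terminal subarc lying in $\Omega^{(m)}$. By Lemma 1.4, the map $\hat F=S\circ F$ belongs to $\mathcal F$ and equals $F$ on $\Omega^{(m)}$.

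For $j<m$ we have $\hat F^{-1}(\Omega^{(j)})=F^{-1}(\Omega^{(j)})$. The $\hat F$-lifts of $S(\Gamma)$ are the $F$-lifts of $\Gamma$. So $S(\Gamma)$ is a linking arc for $\Omega^{(m-1)}$ with respect to $\hat F$. We are in the same situation as before, with $m$ replaced by $m-1$.

By induction we may assume that $m=0$. Now flow along $\gamma$ into $\Omega^{(0)}$, obtaining $S$ with
$$S(\Omega^{(0)}\cup\gamma)\subset\Omega^{(0)}.$$
By Lemma 1.4, $\hat F=S\circ F\in\mathcal F$. All its critical values lie in the small disc $\Omega^{(0)}$, and
$$\hat F^{-1}(\Omega^{(0)})\supset F^{-1}(\Omega^{(0)}\cup\gamma).$$
Every component of the left-hand side meets $\hat F^{-1}(p)=F^{-1}(p)$, so it contains a component of $F^{-1}(\Omega^{(0)})$. Two of the latter are joined by the lifts of $\gamma$. Thus $\hat F^{-1}(\Omega^{(0)})$ has fewer than $\nu$ components.

This contradicts the choice of $\nu$ and proves the Main Lemma. ♣

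## Section 3. Proofs of Theorems A and B and Corollary C.

**Proof of Theorem B.** Suppose first that $B$ is simply connected. A Riemann map sending $p$ to $0$ conjugates $f|_B$ to a Blaschke product. For $r$ close to $1$, the disc $\{|z|<r\}$ satisfies the hypotheses of Lemma 1.3, which gives assertion 2.

Suppose next that $k\ge e$. Apply Lemma 1.2 and then the Main Lemma. Straighten the resulting $F\in\mathcal F$ by Lemma 1.1. The image of $D$ under the straightening satisfies the hypotheses of Lemma 1.3, and assertion 2 follows.

Conversely, assume assertion 2. The fixed point of $f_1$ is a critical point of multiplicity $e-1$, so $k\ge e-1$. If $k=e-1$, it is the only critical point in $\phi_1(B)$. The successive preimages in $\phi_1(B)$ of a small round disc around it are then discs, by the Riemann–Hurwitz formula. They increase and exhaust $\phi_1(B)$. So $B$ is simply connected. ♣

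**Proof of Theorem A.** Suppose that $f$ has a basin as in the statement. Theorem B, with $e=d$, gives a path in $H(f)$ ending at a map with a fixed point of local degree $d$. Conjugating by a path of Möbius transformations moves this point to $\infty$, and we arrive at a polynomial.

Conversely, let $f_t$ be a path in $H^d$ from a polynomial $f_0$ to $f_1=f$. The basin $B_0$ of $\infty$ for $f_0$ is completely invariant. As in the preceding proof, it is simply connected or contains at least $d$ critical points.

Julia sets move holomorphically over $H^d$ [MSS], and this motion extends locally to the sphere [ST]. So there is a path of homeomorphisms $h_t$ of $\hat{\mathbb C}$ with $h_0=\mathrm{id}$ and $h_t(J(f_0))=J(f_t)$. The fixed point $\infty$ continues to an attracting fixed point $p_t$, because hyperbolic maps have no indifferent fixed points.

The point $p_t$, its $d$ preimages and the critical points move continuously and never meet $J(f_t)$. Therefore $h_t(B_0)$ is the immediate basin of $p_t$, it contains all the preimages of $p_t$, and the number of critical points in it is constant. The basin $h_1(B_0)$ has the required properties. ♣

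**Proof of Corollary C.** *Sufficiency.* If $B$ is attracting, the map $\phi_1$ of Theorem B gives the conjugacy.

In the parabolic case we use the following result of Cui and Tan [CT, Theorems 1.3 and 1.4]. If $f$ is geometrically finite and has a parabolic cycle, then there are a subhyperbolic rational map $g$ and quasiconformal maps $\psi_t$, $t\geq0$, such that:

* the maps $g_t=\psi_tg\psi_t^{-1}$ are rational and converge uniformly to $f$ as $t\to\infty$;
* $\psi_t$ converges uniformly to a map that restricts to a topological conjugacy $J(g)\to J(f)$.

In particular $J(g_t)\to J(f)$, and each $g_t$ is conjugate to $f$ on the Julia sets.

Choose $z\in B$ and a connected compact set $L\subset B$ whose interior contains $z$, $f^{-1}(z)$ and all the critical points in $B$. For large $t$, the set $L$ lies in one Fatou component $B'$ of $g_t$. This component contains $z$ and $g_t^{-1}(z)$, so it is completely invariant. It is attracting, since $g_t$ is subhyperbolic, and it contains at least as many critical points as $B$.

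If $B$ is simply connected, then $J(f)=\partial B$ is connected. Hence $J(g_t)$ is connected and $B'$ is simply connected. In either case the attracting case of the corollary applies to $g_t$.

*Necessity.* We show that the number $k$ of critical points in a completely invariant Fatou component $B$ is determined by $f|_{J(f)}$.

Since $J(f)=\partial B$, the map $M\mapsto\partial M$ is a bijection from the components of $\hat{\mathbb C}\setminus B$ to the components of $J(f)$. Each $M$ has connected complement. The set $f^{-1}(M)$ is a union of $n(M)$ such components, where $n(M)$ is the number of components of $J(f)$ mapped into $\partial M$.

The domain $\hat{\mathbb C}\setminus f^{-1}(M)$ has Euler characteristic $2-n(M)$ and is mapped properly onto the simply connected domain $\hat{\mathbb C}\setminus M$. By the Riemann–Hurwitz formula it contains $d-2+n(M)$ critical points. So $f^{-1}(M)$ contains $d-n(M)$ of them, and
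$$2d-2-k=\sum_M\,(d-n(M)).$$
The degree $d$ is the largest cardinality of a fibre of $f|_{J(f)}$. Thus $d$ and $k$ are invariants of topological conjugacy on Julia sets, and so is the connectedness of $J(f)$.

For the basin of $\infty$ of a polynomial, either the Julia set is connected or $k\ge d$. The same therefore holds for $f$. If $J(f)$ is connected, then $B$ is simply connected. ♣

**Remark 3.1.** The hypothesis $k\ge e$ enters the proof of the Main Lemma only through (1). If $k=e-1$, it can happen that $\nu=2$, that $D_1$ is an annulus, and that the other component is a disc. Only one finger is then available in Lemma 2.3, and the choice between two fingers, on which Case I rests, is impossible. The exotic cubic maps of [P] show that this failure is genuine.

**Question 3.2.** Does Corollary C hold for parabolic basins without geometric finiteness? Our proof of necessity does not use this assumption. Our proof of sufficiency needs it to pass from a parabolic basin to an attracting one.
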